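\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\slot}{slot}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Enc}{Enc}

\title{Testing versus estimation of graph properties:\\ between the sixth and the eighth power}
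\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Newman proved that whenever a graph property can be tested with a bounded number of queries, so can the distance to it be estimated. Their transformation has a tower-type loss. Gishboliner, Kushnir and Shapira reduced the loss to a double exponential (a single exponential for hereditary properties), and Carenini and Seth recently reduced it to a polynomial of unspecified degree. We show that the best possible degree, in terms of sampled vertices, lies between $6$ and $8$.
\begin{itemize}
\item If a property can be $\eps/2$-tested by sampling $q\ge 1/\eps$ vertices, then the distance to it can be estimated to within $\eps$ by sampling $O(q^8/\eps^2)$ vertices. The same proof gives a polynomial loss for $k$-uniform hypergraphs, and for properties that are only nondeterministically testable.
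\item There is a property that can be tested with $q$ edge queries, although estimating the distance to it requires inspecting $q^{6-o(1)}$ vertices. This answers a question of Gishboliner, Kushnir and Shapira in the negative.
\end{itemize}
The upper bound is proved by an entropy argument that uses no regularity lemma. The lower bound stores a proof of proximity in the edges of a graph and checks it on triples of vertices.
\end{abstract}

\section{Introduction}

\subsection{Background on graph property testing}

We work in the adjacency matrix model of Goldreich, Goldwasser and Ron \cite{GGR}. For graphs $G,H$ on the same $n$ vertices, $d(G,H)$ denotes the fraction of the $\binom n2$ pairs on which they disagree. For an isomorphism-closed family $\cP$, we write $\dist_\cP(G)$ for the least value of $d(G,H)$ with $H\in\cP$. (Orders $n$ at which $\cP$ has no member are trivial for our purposes and will be ignored.) We call $G$ \emph{$\eps$-far} from $\cP$ if $\dist_\cP(G)\ge\eps$, and \emph{$\eps$-close} otherwise. An \emph{$\eps$-tester} knows $n$, accepts members of $\cP$ with probability at least $2/3$, and accepts $\eps$-far graphs with probability at most $1/3$.

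There are two usual measures of cost. The \emph{edge query complexity} counts the pairs that an algorithm asks about. An algorithm has \emph{vertex query complexity} $q$ if it sees only the subgraph induced by $q$ random vertices (or the whole graph, if $n<q$). An algorithm making $Q$ edge queries, even adaptively, can be simulated with $2Q$ random vertices \cite{GT}. A property is \emph{testable} if for every $\eps$ it has an $\eps$-tester whose cost is bounded independently of $n$.

\subsection{Distance estimation}

A \emph{distance estimator} with accuracy $\eps$ receives a number $\alpha$ and distinguishes, with probability at least $2/3$, graphs that are $(\alpha-\eps)$-close to $\cP$ from graphs that are $\alpha$-far from it. The notion goes back to Parnas, Ron and Rubinfeld \cite{PRR}. For properties of strings it can be far harder than testing \cite{FF,BFLR}. For graphs, Fischer and Newman \cite{FN} showed that every testable property has estimators of bounded cost, at the price of a tower-type loss.

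Better bounds for hereditary properties were obtained by Hoppen et al.\ \cite{HKLLS} and, in special cases, by Fiat and Ron \cite{FR}. Gishboliner, Kushnir and Shapira \cite{GKS} then achieved an exponential loss for hereditary properties and a doubly exponential loss in general. The best result to date is due to Carenini and Seth \cite{CS}: a tester with $Q(\eps)$ edge queries yields an estimator with $\poly(Q(c\eps),1/\eps)$ edge queries. Their theorem does not specify the degree of the polynomial. As far as we know, it had not been ruled out that no loss is needed at all, which is what the following problem asks.

\begin{problem}[{\cite[Problem 1.8]{GKS}}]\label{prob:gks}
Suppose $\cP$ has vertex query complexity $q(\eps)$. Must it have an estimator with accuracy $\eps$ and query complexity $q(\eps')$, where $\eps'=\poly(\eps)$?
\end{problem}

\subsection{New results concerning graph properties}

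Our first result is an upper bound with a small explicit exponent.

\begin{theorem}\label{thm:upper}
If a graph property is testable with vertex query complexity $q(\eps)$, then it has an estimator with accuracy $\eps$ and vertex query complexity
$$O\big((q(\eps/2)+1/\eps)^8/\eps^2\big).$$
\end{theorem}

For hereditary $\cP$, the removal lemma of Alon and Shapira \cite{AS} provides $M,\delta,n_0$ with the following property. For every graph on at least $n_0$ vertices that is $\eps/2$-far from $\cP$, there is a graph $J\notin\cP$ on at most $M$ vertices such that a random map from $V(J)$ is an induced embedding with probability at least $\delta$. The main theorem of \cite{GKS} gives an estimator of cost $2^{\poly(M/\delta,\log n_0)}$. We obtain the following.

\begin{corollary}\label{cor:her}
Let $\cP$ be hereditary, let $M,\delta,n_0$ be as above, and let $m\ge\max\{n_0,\,C(M/\delta+1/\eps)^8/\eps^2\}$, where $C$ is an absolute constant. If $X$ is a random set of $m$ vertices of $G$, then with probability at least $2/3$,
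$$|\dist_\cP(G[X])-\dist_\cP(G)|\le\eps.$$
\end{corollary}

Our second result shows that the exponent in Theorem \ref{thm:upper} cannot be lowered below $6$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that for every function $g:(0,1)\to\mathbb N$ there are a testable graph property $\cP$ and sequences $\eps_i\to0$ and $q_i\to\infty$, with $q_i\ge g(\eps_i)$, satisfying the following.
\begin{itemize}
\item[(i)] For every $\delta\ge1/\log q_i$, the property $\cP$ has a $\delta$-tester making at most $q_i$ edge queries.
\item[(ii)] Every estimator for $\cP$ with accuracy $\eps_i$ must inspect at least $q_i^6/(\log q_i)^C$ vertices.
\end{itemize}
\end{theorem}

Since $g$ may grow arbitrarily fast, no bound of the form $K(\eps)\,q(\eps')^c$ with $c<6$ holds for all properties, whatever functions of $\eps$ we choose for $K$ and $\eps'$. This is so for both measures of cost. In particular, the answer to Problem \ref{prob:gks} is negative.

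We were not able to close the remaining gap. Note also that the property in Theorem \ref{thm:lower} is not hereditary, and that for edge queries Theorem \ref{thm:upper} gives only the exponent $16$.

\begin{problem}
Determine the infimum of all $c$ for which Theorem \ref{thm:upper} holds with the bound $q(\eps/2)^c\poly(1/\eps)$. We prove that it lies in $[6,8]$.
\end{problem}

\subsection{New results concerning hypergraphs and nondeterministic testing}

An \emph{$r$-colouring} of a set $V$ will mean a map $H:\binom Vk\to[r]$. All the definitions above extend to colourings, with $d$ measuring the fraction of $k$-sets on which two colourings differ. Given $\pi:[r]\to\{0,1\}$, we write $\pi H$ for the $k$-uniform hypergraph $\pi\circ H$. Theorem \ref{thm:upper} is the case $k=r=2$ of the next theorem, with $\pi$ a bijection.

\begin{theorem}\label{thm:general}
Fix $k,r\ge2$ and $\pi:[r]\to\{0,1\}$. If a property $\cQ$ of $r$-colourings is testable with vertex query complexity $q(\eps)$, then $\cP=\{\pi H:H\in\cQ\}$ has an estimator with accuracy $\eps$ and vertex query complexity
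$$O_{k,r}\big((q(\eps/2)+1/\eps)^{k2^k}/\eps^2\big).$$
\end{theorem}

That testable hypergraph properties are estimable was proved by Joos, Kim, K\"uhn and Osthus \cite{JKKO}, using hypergraph regularity. A property $\cP$ as in the theorem is \emph{nondeterministically testable}, with an undirected edge-colouring serving as the certificate. Lov\'asz and Vesztergombi \cite{LV} showed that such graph properties are testable, and quantitative versions appear in \cite{GS,KM}. To our knowledge, Theorem \ref{thm:general} is the first polynomial bound in either setting.

\subsection{Main technical contributions and comparison to previous approaches}

\paragraph{Summary of previous approaches:}
The estimators of \cite{FN,HKLLS,GKS} search over modifications of a vertex partition, and their cost is governed by the number of parts. Carenini and Seth \cite{CS} instead minimise the edit cost plus a penalty for being rejected by the tester. Using boosting, they describe a near-optimal graph by vertex labels of about $q^6/\eps^2$ bits. They then pass the resulting constraint satisfaction problem to the subsampling theorem of Bernasconi et al.\ \cite{BCCFM}, whose cost is polynomial in $q$ and in the label length.

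\paragraph{Our main technical contribution:}
Like \cite{CS}, we look for the cheapest modification that the tester accepts. We show directly that a modification of a random sample can be lifted to the whole graph. Label each vertex by its adjacencies, in the modified sample, to $O(q^3)$ seed vertices. Given the labels, the edges among $q$ vertices are nearly independent. Revealing the labels of $O(q^5)$ further vertices makes $q$ labels nearly independent as well. Altogether we reveal $O(q^8)$ bits, so in a sample of size $O(q^8/\eps^2)$ a typical vertex remains $\eps$-close to uniform. Labels and edges can then be drawn independently over the whole graph.

Conditioning in order to remove correlations is a known technique in the rounding of convex relaxations \cite{RT,YZ,MR} and in de Finetti theorems \cite{BH}. Our hierarchy of labels is a finite analogue of the Aldous--Hoover representation (see \cite{Aus}).

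For the lower bound we start from the idea of Fischer and Fortnow \cite{FF}, also used in \cite{BFLR}: attach a proof to the input, and erase it in the hard instances. As in birthday repetition \cite{AIM}, our verifier relies on coincidences within its sample. The new point is that $q$ vertices span about $q^3$ triples. This suffices to check that each vertex holds one of $q^3$ polynomials, each of degree about $q^3$, and without the proof one needs about $q^6$ samples to detect this structure. A second new ingredient turns the verifier into a tester for a genuine graph property.

\paragraph{Paper overview:}
Section \ref{sec:key} states the lifting lemma and deduces Theorem \ref{thm:general} and Corollary \ref{cor:her}. The lemma is proved in Section \ref{sec:lift}. Section \ref{sec:lower}, which is independent of these two sections, proves Theorem \ref{thm:lower}.

\section{The Key Lemma and Proof of Theorem \ref{thm:general}}\label{sec:key}

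For a hypergraph or colouring $H$ on $V$ and a tuple $x\in V^m$, define $H_x$ on $[m]$ by $H_x(e)=H(\{x_i:i\in e\})$. If these entries are not distinct, $H_x(e)$ takes a fixed default value. For a fixed input order, a tester with vertex query complexity $q$ is a function $a$ from the $r$-colourings of $[q]$ to $[0,1]$. For a colouring $H$ of any set with at least $q$ elements, put
$$\acc(H)=\E\,a(H_w),$$
where $w$ is a uniformly random $q$-tuple of distinct elements. We keep the same function $a$ when we pass to samples.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
For all $k,r\ge2$ there is $C=C(k,r)$ such that the following holds. Let $0<\eps<1$, $q\ge\max\{k,1/\eps\}$ and $n\ge m\ge Cq^{k2^k}/\eps^2$. Let $G$ be a $k$-uniform hypergraph on an $n$-set $V$, and let $a$ and $\pi$ be as above. Suppose that for at least a tenth of the tuples $x\in V^m$ there is an $r$-colouring $F$ of $[m]$ with
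\begin{equation}\label{eq:hyp}
d(G_x,\pi F)\le\alpha\qquad\text{and}\qquad\acc(F)\ge3/5.
\end{equation}
Then there is an $r$-colouring $H$ of $V$ with $d(G,\pi H)\le\alpha+\eps$ and $\acc(H)>1/3$.
\end{lemma}

We will use the following simple fact several times. Consider $[0,1]$-valued random variables indexed by the $b$-subsets (or the $b$-tuples of distinct elements) of an $m$-set. If any two variables with disjoint indices are independent, then their average has variance at most $b^2/m$.

\begin{proof}[Proof (of Theorem \ref{thm:general})]
Let $q=\max\{q(\eps/2),k,\lceil4/\eps\rceil\}$, and let $a$ be an $\eps/2$-tester for $\cQ$ on $n$ vertices, padded to $q$ vertices. Let $m$ be given by Lemma \ref{lem:lift} with $\eps/4$ in place of $\eps$, where we may assume that $C$ is large. If $n<m$ we read all of $G$. Otherwise we pick $x\in V^m$ uniformly, which can be done from a random set of $m$ vertices, and compute
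$$D=\min\{d(G_x,\pi F):\acc(F)\ge3/5\},$$
with $\min\emptyset=\infty$. Write $\Delta=\dist_\cP(G)$. We claim that $\Delta-3\eps/4\le D\le\Delta+\eps/4$ with probability at least $2/3$. Given this, it suffices to declare $G$ close exactly when $D<\alpha-3\eps/4$.

Take $H\in\cQ$ with $d(G,\pi H)=\Delta$. The variable $\acc(H_x)$ has mean at least $2/3-q^2/n$ and variance at most $q^2/m$. The variable $d(G_x,\pi H_x)$ has mean at most $\Delta+k^2/n$ and variance at most $k^2/m$. By Chebyshev's inequality, $F=H_x$ shows that $D\le\Delta+\eps/4$ with probability at least $9/10$.

Now suppose that $D<\Delta-3\eps/4$ with probability at least $1/10$. Lemma \ref{lem:lift} gives $H$ with $d(G,\pi H)\le\Delta-\eps/2$ and $\acc(H)>1/3$. The second inequality means that $H$ is $\eps/2$-close to $\cQ$, so $\pi H$ is $\eps/2$-close to $\cP$. Hence $\dist_\cP(G)<\Delta$, a contradiction.
\end{proof}

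\begin{proof}[Proof (of Corollary \ref{cor:her})]
Let $q=\max\{M\lceil2/\delta\rceil,\lceil4/\eps\rceil\}$, and let $a$ be the indicator of $\cP$. Splitting a $q$-tuple into groups of size $M$ shows that an $\eps/2$-far graph on $n\ge m$ vertices has $\acc\le e^{-2}+q^2/n\le1/3$.

Put $\Delta=\dist_\cP(G)$ and let $H\in\cP$ be nearest to $G$. By heredity, $\dist_\cP(G[X])\le d(G[X],H[X])$. The right side has mean $\Delta$ and variance $O(1/m)$, so it exceeds $\Delta+\eps$ with probability less than $1/6$.

Suppose that $\dist_\cP(G[X])<\Delta-\eps$ with probability at least $1/6$. Generate $X$ by choosing $x\in V^m$ uniformly and extending its set of entries to a random $m$-set. Let $J\in\cP$ be nearest to $G[X]$. Given $X$, any $b$ prescribed entries of $x$ are distinct with probability at least $1-b^2/n$, and in that case they form a uniform tuple of distinct elements of $X$. By heredity and Markov's inequality, $\acc(J_x)\ge3/5$ except with probability $O(q^2/n)$. Moreover, given $X$, the variable $d(G_x,J_x)$ has mean $\dist_\cP(G[X])+O(1/m)$ and variance $O(1/m)$. So \eqref{eq:hyp} holds with $\alpha=\Delta-3\eps/4$ for at least a tenth of the tuples $x$. Lemma \ref{lem:lift}, applied with $\eps/4$, gives the same contradiction as before.
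\end{proof}

\section{Proof of Lemma \ref{lem:lift}}\label{sec:lift}

We write $\Ent$ for Shannon entropy and $D(\cdot\|\cdot)$ for Kullback--Leibler divergence, both with natural logarithms. In this section implicit constants depend only on $k$ and $r$, and $A$ is a sufficiently large integer in terms of them. Set $L_k=1$ and, for $j=k,\dots,1$,
$$T_j=Aq^{j+1}L_j,\qquad L_{j-1}=2T_jL_j.$$
Then $L_0$ is a constant (depending on $A$ and $k$) times $q$ to the power $\sum_{j=1}^k(j+1)2^{j-1}=k2^k$. We choose $C$ so that $m\ge AL_0/\eps^2$. Note that $T_j+\dots+T_k\le2T_j$ and $L_1\ge q$. For graphs, $T_2$, $T_1$ and $L_0$ have orders $q^3$, $q^5$ and $q^8$.

Choose $x$ uniformly among the tuples for which \eqref{eq:hyp} can be satisfied, choose a suitable $F$, and apply a uniformly random permutation of $[m]$ to both. The resulting pair $(x,F)$ always satisfies \eqref{eq:hyp}, and its distribution is invariant under permutations of $[m]$. Each value of $x$ has probability at most $10n^{-m}$, so
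\begin{equation}\label{eq:entx}
\Ent(x)\ge m\ln n-\ln10.
\end{equation}

\subsection{Preliminary lemmas}

Given non-negative integers $t=(t_1,\dots,t_k)$, fix \emph{seed sets} $S_k\subseteq\dots\subseteq S_1\subseteq[m]$ with $|S_j|=t_j+\dots+t_k$. Let $e\subseteq[m]\setminus S_1$ have size $j\le k$. The \emph{label} $y_e$ is the list of the colours
$$F(e\cup\{s_{j+1},\dots,s_k\}),\qquad\text{over all distinct }s_{j+1}\in S_{j+1},\dots,s_k\in S_k.$$
If $e=\{v\}$ we also include $x_v$ in $y_e$, and if $e=\emptyset$ we also include $(x_s)_{s\in S_1}$. Thus $y_e=F(e)$ when $|e|=k$. If $t_i\le T_i$ for all $i>j$, then $y_e$ contains at most $L_j$ colours.

\begin{lemma}\label{lem:tilt}
If $t_1\le T_1+q$ and $t_i\le T_i$ for $i>1$, then every $v\notin S_1$ satisfies $\Ent(x_v\mid y_\emptyset)\ge\ln n-O(\eps^2/A)$.
\end{lemma}

\begin{proof}
We have $|S_1|\le3T_1\le m/2$, and $y_\emptyset$ contains at most $3T_1L_1\le2L_0$ colours. Hence $\Ent(y_\emptyset)\le|S_1|\ln n+2L_0\ln r$. By symmetry, subadditivity and \eqref{eq:entx},
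$$(m-|S_1|)\,\Ent(x_v\mid y_\emptyset)\ge\Ent(x)-\Ent(y_\emptyset)\ge(m-|S_1|)\ln n-\ln10-2L_0\ln r.$$
Divide by $m-|S_1|\ge AL_0/(2\eps^2)$.
\end{proof}

Fix a possible value $\lambda$ of $y_\emptyset$ and a set $B\subseteq[m]\setminus S_1$ of size $b$. Let $P_b^\lambda$ be the joint distribution of the labels $y_e$ with $e\subseteq B$ and $1\le|e|\le k$, given $y_\emptyset=\lambda$.

We compare it with the distribution $Q_b^\lambda$ produced by the following \emph{local rule}. Generate the labels in order of increasing $|e|$. Draw each $y_e$, using fresh randomness, from its true conditional distribution given $y_\emptyset=\lambda$ and the values already drawn for $y_g$, $\emptyset\ne g\subsetneq e$. If these values have probability zero, give $y_e$ a fixed default value. By symmetry the rule is the same for all sets $e$ of a given size and does not depend on an ordering of $e$. It can therefore be run on any ground set.

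\begin{lemma}\label{lem:kl}
Choose the $t_j$ independently and uniformly from $\{0,\dots,T_j-1\}$, and then choose $\lambda$ with the distribution of $y_\emptyset$. For $k\le b\le q$,
$$\E\,D(P_b^\lambda\|Q_b^\lambda)=O\big(b^2/(Aq^2)\big).$$
\end{lemma}

\begin{proof}
For $|e|=j\ge1$, put $h_j(t)=\Ent\big(y_e\mid(y_g)_{g\subsetneq e}\big)$. By symmetry this depends only on $j$ and $t$. Let $\mathbf 1_j$ be the $j$th unit vector. Passing from $t$ to $t+\mathbf 1_j$ adds one index to each of $S_1,\dots,S_j$. This leaves $y_e$ unchanged and adds information to the labels $y_g$. So $h_j$ is non-increasing in $t_j$.

Fix $t$ and order the non-empty subsets of $B$ of size at most $k$ by increasing size. The definition of $Q_b^\lambda$ and the chain rule give
\begin{equation}\label{eq:chain}
\E_\lambda D(P_b^\lambda\|Q_b^\lambda)=\sum_e\Big(h_{|e|}(t)-\Ent\big(y_e\mid y_\emptyset,\ (y_f)_{f\text{ before }e}\big)\Big).
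\end{equation}
Consider a set $e$ of size $j$. Add the indices of $B\setminus e$ to $S_1,\dots,S_j$, and denote the labels for these enlarged seed sets by $y'$. Then $y'_e=y_e$.

We claim that $(y'_g)_{g\subsetneq e}$ determines $y_f$ for every $f\subseteq B$ with $|f|\le j$ and $f\ne e$. Indeed, $g=f\cap e$ is a proper subset of $e$. Every colour listed in $y_f$ is also listed in $y'_g$, with the elements of $f\setminus e$ playing the roles of $s_{|g|+1},\dots,s_{|f|}$. If $f=\{v\}$, then $x_v$ is part of $y'_{\{v\}}$ when $v\in e$, and part of $y'_\emptyset$ otherwise. Finally, $y'_\emptyset$ contains the entries $x_s$ with $s\in S_1$. This proves the claim.

It follows that the conditional entropy subtracted in \eqref{eq:chain} is at least $h_j(t+(b-j)\mathbf 1_j)\ge h_j(t+b\mathbf 1_j)$. Hence
\begin{equation}\label{eq:drop}
\E_\lambda D(P_b^\lambda\|Q_b^\lambda)\le\sum_{j=1}^kb^j\big(h_j(t)-h_j(t+b\mathbf 1_j)\big).
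\end{equation}

As $t_j$ runs from $0$ to $T_j+q$ with the other coordinates fixed, $h_j$ stays in an interval of length $O(L_j)$. For $j\ge2$ this holds because $0\le h_j\le L_j\ln r$. For $j=1$, Lemma \ref{lem:tilt} gives $\ln n-O(1)\le h_1\le\ln n+L_1\ln r$. Averaging over $t_j$ and telescoping, the $j$th term of \eqref{eq:drop} has mean
$$O\big(b^{j+1}L_j/T_j\big)=O\big((b/q)^{j+1}/A\big)=O\big((b/q)^2/A\big).\qedhere$$
\end{proof}

\subsection{Constructing the colouring}

Let $\nu$ be the distribution of $y_{\{v\}}$ given $y_\emptyset=\lambda$, and let $\nu_0$ be the distribution of its coordinate $x_v$. By Lemma \ref{lem:tilt}, the divergence of $\nu_0$ from the uniform distribution has mean $O(\eps^2/A)$. Apply Lemma \ref{lem:kl} with $b=q$ and with $b=k$, recalling that $q\ge1/\eps$. By Markov's and Pinsker's inequalities we can fix $t$ and $\lambda$ so that, in total variation distance,
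\begin{equation}\label{eq:tv}
|P_q^\lambda-Q_q^\lambda|=O(A^{-1/2}),\qquad
|P_k^\lambda-Q_k^\lambda|=O(\eps A^{-1/2}),\qquad
|\nu_0-\mathrm{unif}|=O(\eps A^{-1/2}).
\end{equation}

Given $y_\emptyset=\lambda$, the indices outside $S_1$ are still exchangeable, and \eqref{eq:hyp} still holds with probability one. The fraction of $q$-tuples, or of $k$-sets, that meet $S_1$ is at most $2qT_1/m\le\eps^2/A$. Combining this with \eqref{eq:tv}, we obtain two facts.
\begin{itemize}
\item[(a)] Under $Q_q^\lambda$, the labels of the $k$-sets form a colouring on which $a$ has mean at least $3/5-O(A^{-1/2})$.
\item[(b)] Under $Q_k^\lambda$, the probability that $\pi(y_B)\ne G_x(B)$ is at most $\alpha+O(\eps A^{-1/2})$. Here $G_x(B)$ is computed from the coordinates $x_v$ of the vertex labels.
\end{itemize}

Couple a uniform vertex $w\in V$ with a label $y\sim\nu$ so that the $V$-coordinate of $y$ differs from $w$ with probability $|\nu_0-\mathrm{unif}|$. Independently for each $w\in V$, draw $y_{\{w\}}$ from the distribution of $y$ given $w$. Then use the local rule to label all subsets of $V$ of sizes $2,\dots,k$, and set $H(e)=y_e$ for $|e|=k$.

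A random $b$-tuple of distinct vertices can be coupled with $b$ independent uniform vertices, with failure probability at most $b^2/n\le\eps^2/A$. Up to this error, the labels on such a tuple have distribution $Q_b^\lambda$. So (a) gives $\E\acc(H)\ge1/2$, and therefore $\acc(H)>1/3$ with probability at least $1/4$.

On a random $k$-tuple, all $V$-coordinates agree with the actual vertices except with probability $O(\eps A^{-1/2})$. So (b) gives $\E\,d(G,\pi H)\le\alpha+\eps/2$. Disjoint $k$-sets receive independent colours, so $d(G,\pi H)$ has variance at most $k^2/n$. It therefore exceeds $\alpha+\eps$ with probability at most $4k^2/(n\eps^2)<1/4$. Some outcome $H$ thus satisfies both conclusions of the lemma. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Implicit constants in this section are absolute unless a subscript indicates otherwise. We first reduce the theorem to a statement about a single order $n$.

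\begin{proposition}\label{prop:one}
There is an absolute constant $C$ such that for every small enough rational $\beta>0$ there are arbitrarily large $q$ with the following property. For arbitrarily large $n$ there is a property $\cP$ of $n$-vertex graphs such that:
\begin{itemize}
\item[(a)] for $\delta\ge1/\log q$, it has a $\delta$-tester making at most $q$ edge queries;
\item[(b)] for $\delta\ge2\beta$, it has a $\delta$-tester making $O(1/\delta^2)$ edge queries;
\item[(c)] distinguishing $10\beta^2$-close graphs from $20\beta^2$-far graphs requires inspecting at least $q^6/(\log q)^C$ vertices.
\end{itemize}
\end{proposition}

\begin{proof}[Proof (of Theorem \ref{thm:lower})]
Choose $\beta_i,q_i,n_i,\cP_i$ inductively from Proposition \ref{prop:one}, with $\eps_i=10\beta_i^2$. We require that $2\beta_i\le1/\log q_{i-1}$, that $q_i\ge\max\{g(\eps_i),n_{i-1}^2\}$, and that $q_i$ and $n_i$ are large and increasing. Let $\cP$ agree with $\cP_i$ on order $n_i$ and contain all graphs of every other order. Item (ii) follows from (c). For (i), let $\delta\ge1/\log q_i$ and suppose the input has order $n_j$. If $j<i$, read the whole graph. If $j=i$, use (a). If $j>i$, use (b). Since $q_i\to\infty$, this also shows that $\cP$ is testable.
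\end{proof}

\subsection{Preliminary lemmas}

For strings, $\dist$ denotes relative Hamming distance. We rely on two published results. The second is the quasilinear assignment tester, with each constant-size constraint rewritten as a 3-CNF in the usual way; see also \cite[Section 2]{BFLR}.

\begin{lemma}[\cite{Spi}]\label{lem:code}
There is $\delta_0>0$ such that for every $h$ there is a systematic code $\{0,1\}^h\to\{0,1\}^\ell$ with $\ell=O(h)$ and relative distance at least $\delta_0$, whose encoding is computed by a circuit of size $O(h)$.
\end{lemma}

\begin{lemma}[\cite{BS,Din}]\label{lem:pcpp}
There is $c_0>0$ such that the following holds for every satisfiable Boolean circuit of size $s$. There is a 3-CNF with $s(\log s)^{O(1)}$ clauses, each on three distinct variables, whose variables include the inputs of the circuit. Every accepted input extends to a satisfying assignment. An assignment whose input part has distance $\delta$ from the set of accepted inputs violates at least a $c_0\delta$ fraction of the clauses.
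\end{lemma}

Let $d$ be a large power of two, let $\F$ be the field with $d^2$ elements, and let $\mathcal F$ be the set of polynomials over $\F$ of degree less than $d$. Write $f[b]\in\{0,1\}$ for the first coordinate of $f(b)$ in a fixed basis over $\F_2$. For uniform $f\in\mathcal F$, the bits $f[b]$ at any $d$ distinct points are independent and uniform.

A pair of vertices stores only one bit, so we need proofs that are checked two bits at a time. A \emph{check} on a set $\K$ of \emph{slots} consists of an ordered pair of distinct slots and a predicate on two bits.

\begin{lemma}\label{lem:two}
There is a constant $0<c\le1/2$ with the following property. There are a field $\K$ of size $L$, where $d\le L\le d(\log d)^{O(1)}$, a set $I\subseteq\K$ of size $L/2$, and a code $\Enc:\mathcal F\to\{0,1\}^I$ of relative distance at least $\delta_0$. For every $b\in\F$ and $\sigma\in\{0,1\}$ there is a distribution $D_{b,\sigma}$ of checks on $\K$, which reads each slot with probability at most $8/L$. Its failure probability $\rej_{b,\sigma}(z)$ on $z\in\{0,1\}^\K$ satisfies the following, where $\mathcal C_{b,\sigma}=\{\Enc(f):f[b]=\sigma\}$.
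\begin{itemize}
\item[(i)] Every word of $\mathcal C_{b,\sigma}$ extends to some $z$ with $\rej_{b,\sigma}(z)=3/20$.
\item[(ii)] Every $z$ satisfies $\rej_{b,\sigma}(z)\ge3/20+c\cdot\dist(z|_I,\mathcal C_{b,\sigma})$.
\end{itemize}
\end{lemma}

\begin{proof}
Encode the coefficients of $f$ using Lemma \ref{lem:code}. After padding with zeros and halving $\delta_0$, we may assume that $\ell$ is a power of two. A circuit of size $d(\log d)^{O(1)}$ verifies that $x'\in\{0,1\}^\ell$ encodes some $f$ with $f[b]=\sigma$. Apply Lemma \ref{lem:pcpp} to this circuit.

Following \cite{GJS}, replace each clause $u_1\vee u_2\vee u_3$ by ten clauses involving a new variable $w$: the unit clauses $u_1,u_2,u_3,w$, the three clauses $\bar u_i\vee\bar u_j$, and the three clauses $u_i\vee\bar w$. With the best choice of $w$, three of these fail if the original clause holds, and four fail otherwise. Regard a unit clause as a constraint on two distinct variables that ignores the second.

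Introduce new variables $x_1,\dots,x_\ell$. A random constraint is, with probability $1/2$ each, a uniform clause from the above list or a uniform equality $x_i=x'_i$. A correct codeword extends to an assignment that fails with probability $3/20$. If $x'$ has distance $\delta$ from the accepted inputs, the failure probability is at least
\begin{equation}\label{eq:csp}
3/20+c_0\delta/20+\dist(x,x')/2.
\end{equation}

Let $L$ be the least power of two that is at least four times the number of variables for all $b,\sigma$. Divide $I$ equally among $x_1,\dots,x_\ell$, in a way independent of $b$ and $\sigma$. Let $\Enc(f)$ repeat the $i$th bit of the codeword of $f$ on the slots of $x_i$. Every other variable, if it occurs in the random constraint with probability $p$, receives $\lceil Lp/8\rceil$ slots outside $I$. These probabilities sum to $3/2$, so at most $3L/16+L/4<L/2$ such slots are used. A check from $D_{b,\sigma}$ picks a random constraint and reads a uniform slot of each of its two variables. The bound $8/L$ and item (i) are immediate.

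For (ii), let each variable independently take the value of $z$ at a uniform one of its slots. The expected failure probability of this assignment is $\rej_{b,\sigma}(z)$. Given $x'$, the mean of $\dist(x,x')$ is the distance from $z|_I$ to the repeated version of $x'$. So (ii) follows from \eqref{eq:csp} and the triangle inequality, with $c=\min\{c_0/20,1/2\}$.
\end{proof}

Vertices will display their names through their adjacencies to a rigid graph. This is in the spirit of the robustly self-ordered graphs of \cite{GW}. We identify a graph $R$ with its adjacency matrix, so that $R(i,i)=0$.

\begin{lemma}\label{lem:anchor}
For $\eta>0$ and large $N$ there are $K=\Theta_\eta(\log N)$, a graph $R$ on $[K]$, and $N$ vectors in $\{0,1\}^K$ with the following properties.
\begin{itemize}
\item[(i)] Call these vectors and the rows of $R$ \emph{patterns}. Each pattern has $(1/2\pm\eta)K$ ones, and any two differ in at least $K/3$ places.
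\item[(ii)] If $g:[K]\to[K]$ moves at least $K/100$ points, then $R(g(i),g(j))\ne R(i,j)$ for at least $K^2/2000$ pairs $\{i,j\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose everything uniformly at random. Item (i) follows from Chernoff's bound. For (ii), fix $g$. A pair $e$ containing a moved point has $g(e)\ne e$ unless $g$ swaps its two points, so at least $K^2/250$ pairs have $g(e)\ne e$. Draw an arc from each such $e$ to $g(e)$, identifying all singletons into one node. Out-degrees are at most one, so deleting one arc from each cycle leaves a forest with at least $K^2/500$ arcs. Along the arcs of this forest, the events $R(g(e))\ne R(e)$ are independent and have probability $1/2$. Thus $g$ violates (ii) with probability $e^{-\Omega(K^2)}$, and there are only $K^K$ maps.
\end{proof}

\subsection{The hard graphs}

Put $\gamma=c\delta_0/6$. Fix a constant $\eta$ that is small in terms of $\gamma$, and let $\beta\le\eta^2/20$. We take $d$ large in terms of $\beta$, and then $n$ large and suitably divisible. Unless stated otherwise, $o(1)$ refers to $d\to\infty$.

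Given $\varphi:\K\times\F\to\{0,1\}$, we define a graph $G_\varphi$ on $V=V_0\cup V_1\cup V_2\cup V_3$, where $|V_1|=|V_2|=|V_3|=\beta n$. The vertices outside $V_0$ have \emph{names}.
\begin{itemize}
\item $V_1$ is divided equally among the pairs $(a,b)\in\K\times\F$. A vertex in the part $(a,b)$ is named $(a,b,\varphi(a,b))$.
\item $V_2$ is divided equally among the names $(s,t)\in\K^2$.
\item $V_3$ is divided equally among the names in $\K$.
\end{itemize}
Apply Lemma \ref{lem:anchor} to give each of the $N=2Ld^2+L^2+L$ possible names its own pattern. The set $V_0$ of \emph{anchors} is divided into $K$ equal classes and induces the corresponding blow-up of $R$. A named vertex is joined to class $i$ exactly when its pattern has a one in place $i$. There are no other edges.

Call $\varphi$ \emph{algebraic} if $\varphi(a,b)=f_a[b]$ for some polynomials $f_a\in\mathcal F$, $a\in\K$. Call it \emph{generic} if it differs from every algebraic function on at least a third of the points. There are at most $d^{2dL}$ algebraic functions on $Ld^2$ points, so by Chernoff's bound a uniformly random $\varphi$ is generic with probability $1-o(1)$.

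We next assign a weight $\omega(v,w,u)$ and an experiment to certain ordered triples. Let $v\in V_1$ be named $(a,b,\sigma)$ and let $w\in V_2$ be named $(s,t)$. Put $\slot(v,w)=s+at$. Let $G$ be any graph on $V$.
\begin{itemize}
\item \emph{First kind:} $u\in V_2$. The weight is $\beta^{-3}L^2$ times the probability that $D_{b,\sigma}$ reads the ordered pair $(\slot(v,w),\slot(v,u))$. The experiment draws a check conditioned on reading this pair and applies it to the bits $G(vw),G(vu)$.
\item \emph{Second kind:} $u\in V_3$ is named $a+t$, and $\slot(v,w)\in I$. The weight is $\beta^{-3}L$. The experiment fails if $G(vw)\ne G(wu)$.
\end{itemize}
All other triples have weight zero. Let $\omega_G$ be $\omega$ times the probability that the experiment fails in $G$. Expectations of $\omega$ and $\omega_G$ are over uniform triples in $V^3$ unless another measure is named. Note that $\E\,\omega=3/2$.

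\begin{claim}\label{cl:gap}
If $\varphi$ is algebraic, then we can add edges to $G_\varphi$ inside $V\setminus V_0$ to obtain a graph $H$ with $\E\,\omega_H=3/20$. If $\varphi$ is generic, then $\E\,\omega_G\ge3/20+\gamma$ for every graph $G$ on $V$.
\end{claim}

\begin{proof}
Suppose $\varphi(a,b)=f_a[b]$. For $v$ named $(a,b,\sigma)$, extend $\Enc(f_a)$ to $z_v$ as in Lemma \ref{lem:two}(i), and set $H(vw)=z_v(\slot(v,w))$. For $w$ named $(s,t)$ and $u$ named $a+t$ with $s+at\in I$, let $H(wu)$ be the bit of $\Enc(f_a)$ at $s+at$. Triples of the first kind then contribute $3/20$, and those of the second kind never fail.

Now let $\varphi$ be generic. For $v$ named $(a,b,\sigma)$ and $j\in\K$, choose $w\in V_2$ uniformly subject to $\slot(v,w)=j$. Then choose $u\in V_3$ uniformly among the vertices named $a+t$, where $(s,t)$ is the name of $w$. Put $p_v(j)=\E\,G(vw)$ and $p^*_a(j)=\E\,G(wu)$; the latter depends on $v$ only through $a$. Take independent uniform $\xi_j\in[0,1]$, and define $z_v\in\{0,1\}^\K$ and $z_a^*\in\{0,1\}^I$ by
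$$z_v(j)=\mathbf 1[\xi_j<p_v(j)],\qquad z^*_a(j)=\mathbf 1[\xi_j<p^*_a(j)].$$

Below we average over $\xi$ and over $v\in V_1$. Triples of the first kind contribute exactly $\E\rej_{b,\sigma}(z_v)$ to $\E\,\omega_G$. In the choice above, $\Pr[G(vw)\ne G(wu)]\ge|p_v(j)-p_a^*(j)|$, so triples of the second kind contribute at least $\frac12\E\dist(z_v|_I,z^*_a)$. By Lemma \ref{lem:two}(ii) and the triangle inequality,
$$\E\,\omega_G\ge3/20+c\cdot\E\dist(z_a^*,\mathcal C_{b,\sigma}).$$
For any outcome of $\xi$, let $\Enc(f_a)$ be a codeword nearest to $z_a^*$. At least a third of the pairs $(a,b)$ have $f_a[b]\ne\varphi(a,b)$, and for these the last distance is at least $\delta_0/2$.
\end{proof}

The next claim is where the cube root appears.

\begin{claim}\label{cl:spread}
The triples meeting a given set of at most $\eta\beta n$ vertices contribute $O(\eta)$ to $\E\,\omega$. Furthermore, let $p=\lceil L^{1/3}\log d\rceil$, and draw $v_i,w_j,u_l$ ($i,j,l\in[p]$) independently from a distribution whose point masses are at most $3/n$. Then for every function $0\le h\le\omega$, the average $p^{-3}\sum_{i,j,l}h(v_i,w_j,u_l)$ has variance $o(1)$.
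\end{claim}

\begin{proof}
Consider $\beta^3\omega$ on $V_1\times V_2\times V_2$ and on $V_1\times V_2\times V_3$. It is at most $8L$ everywhere. On the second product, its average over any one coordinate is at most $1$. On the first, its average over either of the last two coordinates is at most $8$. Hence the mean of $\omega$ given any one vertex is $O(1/\beta)$, which proves the first assertion.

It remains to consider the average over $v$ on the first product. Fix $(b,\sigma)$, and let $\psi(j,j')$ be $L^2$ times the probability that $D_{b,\sigma}$ reads $(j,j')$. Then $\psi$ has mean $1$ and is at most $8L$. For uniform names $(s,t)$ and $(s',t')$, the points $(s+at,s'+at')$, $a\in\K$, are uniform in $\K^2$ and pairwise independent. So the average of $\psi$ over these points has second moment at most $1+8L/L=9$. Summing over $\sigma$ and averaging over $b$, we see that the average of $\beta^3\omega$ over $v$ has second moment at most $36$.

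Consequently $\E[\E[h\mid J]^2]=O_\beta(1)$ for every set $J$ of one or two coordinates, while $\E h^2=O_\beta(L)$. Passing from the uniform distribution to the given one changes these bounds by a constant factor. Grouping pairs of terms by the set $J$ of coordinates they share, the variance is at most
$$\sum_{J\ne\emptyset}p^{-|J|}\,\E\big[\E[h\mid J]^2\big]=O_\beta(1/p+L/p^3)=o(1).\qedhere$$
\end{proof}

\subsection{The verifier}

For a graph $G$ with at least one edge, let $\mu_G$ choose a vertex with probability proportional to its degree. The verifier draws its vertices independently from $\mu_G$ and proceeds as follows, breaking ties by a fixed rule.
\begin{enumerate}
\item Draw $K^2$ vertices $z_i$ and query all pairs among them. Find a map $\kappa:[K^2]\to[K]$ minimising the number of pairs with $G(z_iz_j)\ne R(\kappa(i),\kappa(j))$.
\item Draw $v_i,w_j,u_l$ for $i,j,l\in[p]$. For each of these vertices $v$, query all pairs $vz_i$ and find a pattern $P$ minimising the number of $i$ with $G(vz_i)\ne P(\kappa(i))$. This assigns $v$ a name or declares it an anchor.
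\item Using the assigned names, let $\bar S$ and $S$ be the averages of $\omega$ and $\omega_G$ over the $p^3$ triples $(v_i,w_j,u_l)$. If $\bar S>2$, reject. Otherwise estimate $S$ to within $\gamma/10$, with probability $0.99$, by running $O(1)$ experiments on triples chosen proportionally to their weights. Reject if the estimate exceeds $3/20+\gamma/2$.
\end{enumerate}
Computing $\bar S$ needs no further queries, so apart from drawing vertices the verifier makes $O(pK^2)$ edge queries. Let $\rho(G)$ be its rejection probability, and set $\rho(G)=0$ if $G$ has no edges.

\begin{claim}\label{cl:verifier}
If $\varphi$ is algebraic, the graph $H$ of Claim \ref{cl:gap} has $\rho(H)\le1/10$. If $\varphi$ is generic and $d(G,G_\varphi)\le20\beta^2$, then $\rho(G)\ge9/10$.
\end{claim}

\begin{proof}
Let $G$ be any graph with $d(G,G_\varphi)\le20\beta^2$. Call a vertex \emph{good} if it lies in at most $\eta n$ pairs on which $G$ and $G_\varphi$ differ. At most $20\beta^2n/\eta\le\eta\beta n$ vertices are not good. All degrees in $G_\varphi$ are $(1/2\pm2\eta)n$. Hence $\mu_G(v)\le3/n$ for every $v$, and $\mu_G(v)=(1\pm O(\eta))/n$ for good $v$. We first show that, with probability at least $0.98$, every good vertex drawn in Step 2 is assigned its true pattern.

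Couple each $z_i$ with a uniform anchor $z_i^\circ$, independently over $i$, so that they differ with probability $O(\eta)$. Let $\tau(i)$ be the class of $z_i^\circ$. With probability $1-o(1)$, every class occurs $(1\pm0.1)K$ times. By Markov's inequality, with probability at least $0.99$ only an $O(\eta)$ fraction of the pairs have $G(z_iz_j)\ne R(\tau(i),\tau(j))$. Assume both events hold. By the choice of $\kappa$, only an $O(\eta)$ fraction of the pairs have $R(\kappa(i),\kappa(j))\ne R(\tau(i),\tau(j))$.

Define a random map $g:[K]\to[K]$ by sending each class, independently, to $\kappa(i)$ for a uniform index $i$ of that class. It changes the value of $R$ on $O(\eta)K^2$ pairs in expectation. By Lemma \ref{lem:anchor}(ii), it moves at least $K/100$ points with probability only $O(\eta)$. So it moves at most $(1/100+O(\eta))K$ points in expectation, which implies that $\kappa(i)\ne\tau(i)$ for at most $K^2/50$ indices.

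Let $v$ be good, with true pattern $P$. The events $G(vz_i)\ne P(\tau(i))$ are independent and have probability $O(\eta)$. Except with probability $e^{-\Omega(K^2)}=o(1/p)$, at most $K^2/50$ of them occur. In that case $P$ has at most $K^2/25$ disagreements in Step 2, whereas every other pattern has at least $(0.9/3-1/25)K^2$. A union bound over the $3p$ vertices proves the assertion.

For $G=H$ every vertex is good. Under $\mu_H$, the means of $\omega$ and $\omega_H$ are $3/2+O(\eta)$ and $3/20+O(\eta)$. By Claim \ref{cl:spread}, the verifier accepts with probability at least $0.97-o(1)$.

Finally, let $\varphi$ be generic, and let $h$ equal $\omega_G$ on triples of good vertices and zero elsewhere. By Claims \ref{cl:gap} and \ref{cl:spread}, the mean of $h$ under $\mu_G$ is at least $3/20+\gamma-O(\eta)$. When the good vertices are named correctly, $S$ is at least the sample average of $h$, since the remaining triples contribute non-negative terms. By Claim \ref{cl:spread}, the verifier rejects with probability at least $0.97-o(1)$.
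\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

Write $\dens(G)=e(G)/\binom n2$, and let $G_0$ be the graph $G_\varphi$ for $\varphi\equiv0$. Define
$$\Psi(G)=\dens(G)+\beta\rho(G),\qquad\theta=\dens(G_0)+\beta/2,\qquad\cP=\{G:|V(G)|=n,\ \Psi(G)\le\theta\}.$$
This family is closed under isomorphism, and $\theta=1/2\pm O(\eta)$. Every graph of density at most $\theta-\beta$ belongs to $\cP$, and no graph of density above $\theta$ does. Estimating the density therefore proves (b).

The purpose of sampling by degree is that $\Psi$ can be decreased cheaply.

\begin{claim}\label{cl:repair}
Let $n$ be large in terms of $d$, and let $1/\log d\le\delta\le1$. If $\dens(G)\ge1/4$ and $\Psi(G)\le\theta+\delta/20$, then $G$ is $\delta$-close to $\cP$.
\end{claim}

\begin{proof}
In this proof $o(1)$ refers to $n\to\infty$ with $d$ fixed. Keep each vertex independently with probability $\zeta=1-\delta/3$, and obtain $G'$ by deleting all edges at the other vertices. By Chebyshev's inequality, with high probability $\dens(G')=\zeta^2\dens(G)+o(1)$. Hence $d(G,G')\le2\delta/3+o(1)$ and $\dens(G')\le\dens(G)-\delta/12+o(1)$.

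The verifier draws $s=K^2+3p$ vertices, each being the first endpoint of a uniform oriented edge. So $\rho(G)=\Sigma(G)/(2e(G))^s$, where $\Sigma(G)$ sums the conditional rejection probability over all $s$-tuples of oriented edges. The sum $\Sigma(G')$ consists of those terms whose endpoints were all kept. Again by Chebyshev's inequality, with high probability $\Sigma(G')=\zeta^{2s}\Sigma(G)+o(n^{2s})$. Thus $\rho(G')=\rho(G)+o(1)$, and $\Psi(G')\le\theta+\delta/20-\delta/12+o(1)<\theta$.
\end{proof}

\paragraph{Proof of (a):}
Let $\delta\ge1/\log d$. Estimate $\dens(G)$ to within $\delta/100$, and accept if the estimate is below $1/3$. Otherwise we may assume $\dens(G)\ge1/4$, so a vertex can be drawn from $\mu_G$ with $O(1)$ expected queries by trying random pairs until an edge appears. Estimate $\rho(G)$ to within $\delta/100$ by $O(1/\delta^2)$ runs of the verifier. Accept if the resulting estimate of $\Psi(G)$ is at most $\theta+\delta/40$. By Claim \ref{cl:repair} this is a $\delta$-tester.

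Stopping at a large constant times the expected cost, the tester makes $O(pK^2\log^2d)$ queries. This is at most $q=\lceil d^{1/3}(\log d)^{C_1}\rceil$ for an absolute constant $C_1$. Since $q\le d$, every $\delta\ge1/\log q$ is covered.

\paragraph{Proof of (c):}
By Lemma \ref{lem:anchor}(i), $\dens(G_\varphi)=\dens(G_0)\pm O(\eta\beta)$ for every $\varphi$. If $\varphi$ is algebraic, then $d(G_\varphi,H)\le9\beta^2$, and Claim \ref{cl:verifier} gives
$$\Psi(H)\le\dens(G_0)+O(\eta\beta)+9\beta^2+\beta/10\le\theta.$$
So $G_\varphi$ is $10\beta^2$-close to $\cP$. If $\varphi$ is generic, then every $G$ with $d(G,G_\varphi)\le20\beta^2$ satisfies
$$\Psi(G)\ge\dens(G_0)-O(\eta\beta)-20\beta^2+9\beta/10>\theta.$$
So $G_\varphi$ is $20\beta^2$-far from $\cP$.

Consider two distributions of $\varphi$. In the first, $\varphi(a,b)=f_a[b]$ for independent uniform $f_a\in\mathcal F$. In the second, $\varphi$ is uniform, and hence generic with probability $1-o(1)$. Present $G_\varphi$ with its vertices randomly permuted. An algorithm that inspects $m$ vertices, even adaptively, can be simulated from the subgraph induced by a random $m$-tuple of distinct vertices.

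If $m\le d^2/6$, the probability that for some $a\in\K$ this tuple contains at least $d$ vertices of $V_1$ with first coordinate $a$ is at most
$$L\binom md L^{-d}\le L\Big(\frac{em}{dL}\Big)^d\le L2^{-d}=o(1).$$
Outside this event, the values of $\varphi$ at the distinct points met by the tuple are independent and uniform under both distributions. The tuple and these values determine the induced subgraph. The algorithm therefore distinguishes the two distributions with advantage $o(1)$. Since $d^2/6\ge q^6/(\log q)^C$ for a suitable absolute constant $C$, this proves (c). \qed

\end{document}
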